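\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}{Proposition}[section]
 \newtheorem{lem}{Lemma}[section]
 \newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
 \newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}\,}

\title[Complete integration of the Borisov--Fedorov case]{Spherical ball bearings and the Chaplygin ball over a sphere -- complete integration of the Borisov--Fedorov case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{37J60, 37J35, 70E40, 70F25, 14H70}
\keywords{Nonholonomic dynamics; rolling without slipping; Lax pair; separation of variables; theta-functions}

\begin{document}

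\begin{abstract}
We integrate the nonholonomic system that describes both a dynamically nonsymmetric Chaplygin ball rolling over a sphere in the Borisov--Fedorov case and the spherical ball bearing with radii in the ratio $2:3:4$. Explicit quadratures were known only for the ball, on the zero level of its linear integral, and the general case was stated as an open problem by Borisov, Fedorov, and Mamaev.
We first prove that, on every level set of the first integrals, an explicit algebraic substitution and a change of time transform the equations into a quadratic system, which is generically the Euler--Manakov top on $so(4)$. This gives a Lax pair with a spectral parameter.
We then separate the variables on an explicitly given curve of genus two and express all solutions on a generic level set in theta-functions. The same is done in the presence of a quadratic potential.
\end{abstract}

\maketitle

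\section{Introduction}

In this paper, we solve the equations
\begin{equation}\label{general}
\dot M=M\times\Omega+(1-\varepsilon)d\,\Gamma\times\Omega,\qquad \dot\Gamma=\varepsilon\,\Gamma\times\Omega,
\qquad M=\big(I+D(\mathbf E-\Gamma\otimes\Gamma)\big)\Omega,
\end{equation}
in the integrable case $\varepsilon=-1$, without restrictions on the linear first integral or on the parameter $d$. Here $\Omega$ is the angular velocity of a dynamically nonsymmetric sphere $\mathbf S$ with the inertia operator $I$, $\Gamma$ is a unit vector, and $D>0$.

These equations govern two mechanical systems. The first is the \emph{spherical ball bearing} with one ball, introduced by Dragovi\'c, Gaji\'c, and Jovanovi\'c \cite{DGJ1,DGJ2}. In it, $\mathbf S$ rotates about the center of a fixed sphere $\mathbf S_0$, and a homogeneous ball or shell $\mathbf B_1$ rolls between the two. The parameter $d$ is proportional to the conserved spin of $\mathbf B_1$. The second, for $d=0$, is the \emph{Chaplygin ball over a sphere}. In both problems $\varepsilon$ is determined by the radii, and there is an invariant measure \cite{Ya,DGJ1}.

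The value $\varepsilon=1$ corresponds to the rolling over a plane, which Chaplygin reduced to quadratures in 1903 \cite{Ch}. In 1995, Borisov and Fedorov found that for $\varepsilon=-1$, $d=0$ there is also an additional integral, linear in $M$ \cite{BF}. The integral was extended to the bearing in \cite{DGJ2}. The Euler--Jacobi theorem then guarantees integrability, but it does not tell which functions solve the equations. Borisov, Fedorov, and Mamaev \cite{BFM} obtained a theta-function solution for $d=0$ on the zero level of the linear integral. They left the other levels as an open problem, and they doubted that the Chaplygin ball or its generalizations have a Lax pair with a spectral parameter. Later, again for $d=0$, Tsiganov found a conformally Hamiltonian form of the equations \cite{Ts}. The closest result to ours is due to Borisov and Mamaev \cite{BM13}, who showed that the foliation into invariant tori is equivalent to that of the Clebsch system. The variables were not separated there for a nonzero linear integral; see also the account in \cite{Jo}.

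In Section \ref{sec2} we list the first integrals and derive two identities in which their values occur as coefficients. Section \ref{sec3} contains the first main result, Theorem \ref{main1}. It says that on every level set of the integrals the problem is trajectory isomorphic to an explicit quadratic system in $\R^6$. For generic values of the integrals, two linear combinations of the vectors $I^{-1/2}M/\mu$ and $I^{1/2}\Gamma/\mu$, where $\mu$ is the density of the invariant measure, satisfy the equations
\[
U'=V\times(B+\lambda)U,\qquad V'=U\times(B-\lambda)V,
\]
with a constant diagonal matrix $B$ and a constant $\lambda$. This is the Euler--Manakov top on $so(4)$, and a Lax pair follows in Corollary \ref{lax}. The idea of dividing the variables by $\mu$ was used for the ball on a plane in \cite{BM05}.

In Section \ref{sec4} we associate a curve of genus two with each generic level set and bring the integrals to a normal form. The second main result, Theorem \ref{main2} in Section \ref{sec5}, gives the separating variables, the Abel--Jacobi quadratures, and the theta-function solution. The spatial motion of $\mathbf S$ is recovered in Corollary \ref{space}. Sections \ref{sec4} and \ref{sec5} adapt the method by which K\"otter solved the Clebsch system \cite{Ko}; for its geometry and its relation to the $so(4)$ top, see \cite{Ha,AvM,EF}. We give a direct proof, starting from the classical solution of the Neumann system, in order to obtain the curve and the genericity condition in terms of the mechanical data. Finally, in Section \ref{sec6} we add a quadratic potential.

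\section{Rolling of a dynamically nonsymmetric sphere in the case $\varepsilon=-1$}\label{sec2}

For the bearing, $\varepsilon=-1$ means that $\mathbf B_1$ is a shell which encloses $\mathbf S_0$ and lies inside $\mathbf S$, and that the radii of $\mathbf S_0$, $\mathbf B_1$, $\mathbf S$ are in the ratio $2:3:4$ \cite{DGJ2}. For the Chaplygin ball, it means that the body has a spherical cavity which rolls over a fixed sphere of half its radius \cite{BF}. The equations \eqref{general} on $\mathcal N=\R^3\times S^2\{M,\Gamma\}$ become
\begin{equation}\label{eq}
\dot M=(M+2d\,\Gamma)\times\Omega,\qquad \dot\Gamma=\Omega\times\Gamma,\qquad M=\mathbf I\Omega,
\end{equation}
where $\mathbf I=I+D(\mathbf E-\Gamma\otimes\Gamma)$, $I=\diag(I_1,I_2,I_3)$, $I_i>0$.

Throughout the paper, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. A scalar added to a matrix stands for a multiple of the unit matrix $\mathbf E$, and $A^\sharp$ is the adjugate of $A$. The scalar product is extended bilinearly to $\C^3$, and $|u|^2=\langle u,u\rangle$. For a symmetric matrix $A$ we have
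\begin{equation}\label{cross}
\begin{gathered}
A(u\times v)+Au\times v+u\times Av=(\tr A)\,u\times v,\\
Au\times Av=A^\sharp(u\times v),\qquad A(u\times Av)=A^\sharp u\times v.
\end{gathered}
\end{equation}
We set
\[
\delta=\det I,\qquad \mu=\sqrt{\det\mathbf I},\qquad J=I+D,\qquad b=\tfrac12(\tr I+D),\qquad B=b-I,
\]
so that $J_i=B_j+B_k$. The system \eqref{eq} has the first integrals \cite{BF,DGJ2}
\begin{equation}\label{F}
F_1=\langle M,\Omega\rangle,\qquad F_2=|M|^2+2d\langle M,\Gamma\rangle,\qquad F_3=\langle M,B\Gamma\rangle-d\langle\Gamma,I\Gamma\rangle .
\end{equation}
We denote the level set $F_1=f_1$, $F_2=f_2$, $F_3=f_3$ by $\mathcal N_f$.

\begin{lem}\label{aux}
We have
\begin{align}
\label{mu} &\mu^2=\langle\Gamma,IJ^\sharp\Gamma\rangle=\delta+D\langle\Gamma,I(2b-I)\Gamma\rangle,\\
\label{Om} &\mu^2\Omega=I^\sharp M+D\big(\langle\Gamma,I\Gamma\rangle M+\langle M,\Gamma\rangle B\Gamma+\langle M,B\Gamma\rangle\Gamma\big),\\
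\label{dmu} &\mu\dot\mu=Dw,\qquad w=\langle M,\Gamma\times I\Gamma\rangle .
\end{align}
\end{lem}

\begin{proof}
Since $\mathbf I=J-D\Gamma\otimes\Gamma$, we have $\det\mathbf I=\det J\,(1-D\langle\Gamma,J^{-1}\Gamma\rangle)$. Together with $I_iJ_jJ_k=\delta+DI_i(2b-I_i)$, this gives \eqref{mu}. The entries of $\mathbf I^\sharp$ are
\[
\mathbf I^\sharp_{ij}=DJ_k\Gamma_i\Gamma_j,\qquad
\mathbf I^\sharp_{ii}=J_jJ_k-DJ_k\Gamma_j^2-DJ_j\Gamma_k^2=I_jI_k+D\langle\Gamma,I\Gamma\rangle+2DB_i\Gamma_i^2,
\]
and \eqref{Om} is the relation $\mu^2\Omega=\mathbf I^\sharp M$.

By \eqref{cross}, $B\dot\Gamma+\Omega\times B\Gamma=J\Omega\times\Gamma=M\times\Gamma$. From \eqref{mu}, $\mu^2=\delta+Db^2-D|B\Gamma|^2$. Therefore $\mu\dot\mu=-D\langle B\Gamma,M\times\Gamma\rangle=Dw$.
\end{proof}

All that follows rests on the next statement. The point is that the terms of higher degree on the right-hand sides combine into the first integrals.

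\begin{prop}\label{key}
Along the flow of \eqref{eq},
\begin{align}
\label{W1} \mu^2\dot\Gamma-\mu\dot\mu\,\Gamma&=J(M\times I\Gamma),\\
\label{W2} \mu^2\dot M-\mu\dot\mu\,M&=(M+2d\,\Gamma)\times I^\sharp M+D(2F_3M+F_2I\Gamma)\times\Gamma .
\end{align}
Moreover,
\begin{equation}\label{energy}
\mu^2F_1=\langle M,I^\sharp M\rangle+2DF_3\langle M,\Gamma\rangle+DF_2\langle\Gamma,I\Gamma\rangle .
\end{equation}
\end{prop}

\begin{proof}
For every vector $v$, Cramer's rule gives
\begin{equation}\label{cramer}
wv=\langle M,v\rangle\,\Gamma\times I\Gamma-\langle\Gamma,v\rangle\,M\times I\Gamma+\langle I\Gamma,v\rangle\,M\times\Gamma .
\end{equation}
From \eqref{Om} we get
\begin{align}
\label{OG} \mu^2\Omega\times\Gamma&=I^\sharp M\times\Gamma+D\big(\langle\Gamma,I\Gamma\rangle M\times\Gamma+\langle M,\Gamma\rangle\Gamma\times I\Gamma\big),\\
\label{MO} \mu^2M\times\Omega&=M\times I^\sharp M+D\big(\langle M,\Gamma\rangle M\times B\Gamma+\langle M,B\Gamma\rangle M\times\Gamma\big).
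\end{align}
Subtract $Dw\Gamma$ from \eqref{OG} and use \eqref{cramer}. The result is $I^\sharp M\times\Gamma+DM\times I\Gamma$, which is $J(M\times I\Gamma)$ by \eqref{cross}. This proves \eqref{W1}.

In the same way, \eqref{MO} and \eqref{cramer} with $v=M$ give
\[
\mu^2M\times\Omega-DwM=M\times I^\sharp M+D\big(2\langle M,B\Gamma\rangle M+|M|^2I\Gamma\big)\times\Gamma .
\]
Adding \eqref{OG} multiplied by $-2d$, we obtain \eqref{W2}. Finally, \eqref{energy} is the scalar product of \eqref{Om} with $M$; the terms with $d$ on its right-hand side cancel.
\end{proof}

\section{The associated quadratic system and a Lax representation}\label{sec3}

Fix the values $f=(f_1,f_2,f_3)$ and define the constants
\begin{equation}\label{const}
\kappa=\frac{Df_3}{\delta},\qquad \nu=b\kappa-d,\qquad \varphi=\frac{Df_2}{\delta}-\kappa^2 .
\end{equation}
We introduce new variables and a new time by
\begin{equation}\label{subst}
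X=\frac{1}{\mu}I^{1/2}\Gamma,\qquad P=\frac1\mu I^{-1/2}(M+\kappa I\Gamma),\qquad d\tau=\frac{\sqrt\delta}{\mu}\,dt .
\end{equation}
A prime denotes $d/d\tau$. Consider the system
\begin{equation}\label{quad}
\begin{aligned}
X'&=J(P\times X)=BP\times X+P\times BX,\\
P'&=P\times BP+\varphi\,X\times BX+2\nu\,P\times X,
\end{aligned}
\end{equation}
and the quadratic forms
\begin{equation}\label{H}
\begin{aligned}
&H_0=\langle X,J^\sharp X\rangle, && H_1=|P|^2+\varphi|X|^2,\\
&H_2=\langle P,BX\rangle+\nu|X|^2,\qquad && H_3=\langle P,BP\rangle-\varphi\langle X,BX\rangle+2\nu\langle P,X\rangle .
\end{aligned}
\end{equation}

\begin{thm}\label{main1}
Let $I_1,I_2,I_3,D>0$, and let $d$ and $f$ be arbitrary.
\begin{itemize}
\item[(i)] The substitution \eqref{subst} maps $\mathcal N_f$ bijectively onto the real level set
\begin{equation}\label{level}
H_0=1,\quad H_1=h_1=\frac{f_1}{\delta},\quad H_2=h_2=\frac{f_3}{\delta},\quad H_3=h_3=bh_1+\frac{\kappa^2-\varphi}{D}.
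\end{equation}
The inverse transformation is
\begin{equation}\label{inverse}
\Gamma=\mu I^{-1/2}X,\quad M=\mu I^{1/2}(P-\kappa X),\quad dt=\frac{\mu\,d\tau}{\sqrt\delta},\quad \mu=\langle X,I^{-1}X\rangle^{-1/2}.
\end{equation}
\item[(ii)] It transforms the equations \eqref{eq} on $\mathcal N_f$ into \eqref{quad}. The forms \eqref{H} are first integrals of \eqref{quad} in the whole space $\C^6\{P,X\}$.
\item[(iii)] If $\varphi\neq0$, set $\omega=\sqrt{-\varphi}$ and $\lambda=\nu/\omega$. In the variables $U=P+\omega X$, $V=P-\omega X$, the system \eqref{quad} reads
\begin{equation}\label{UV}
U'=V\times(B+\lambda)U,\qquad V'=U\times(B-\lambda)V .
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
(i) By \eqref{mu}, the formulae \eqref{subst} and \eqref{inverse} define mutually inverse diffeomorphisms between $\mathcal N$ and $\{H_0=1\}$. On the whole of $\mathcal N$, using \eqref{mu} and \eqref{energy}, we find
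\begin{align*}
\mu^2H_2&=F_3+\kappa\langle\Gamma,I(2b-I)\Gamma\rangle=\mu^2h_2+F_3-f_3,\\
\mu^2(H_3-bH_1)&=-F_2+2\kappa F_3+(\kappa^2-\varphi)\langle\Gamma,I(2b-I)\Gamma\rangle\\
&=\mu^2(h_3-bh_1)+f_2-F_2+2\kappa(F_3-f_3),\\
\delta\mu^2H_1&=\langle M,I^\sharp M\rangle+2Df_3\langle M,\Gamma\rangle+Df_2\langle\Gamma,I\Gamma\rangle\\
&=\mu^2F_1+2D(f_3-F_3)\langle M,\Gamma\rangle+D(f_2-F_2)\langle\Gamma,I\Gamma\rangle .
\end{align*}
Read in this order, the three relations show that \eqref{level} is equivalent to $F_3=f_3$, $F_2=f_2$, $F_1=f_1$.

(ii), (iii) Let $P_0=P-\kappa X=I^{-1/2}M/\mu$. By \eqref{cross},
\[
I^{1/2}u\times I^{1/2}v=\sqrt\delta\,I^{-1/2}(u\times v).
\]
Hence, on $\mathcal N_f$, the equations \eqref{W1} and \eqref{W2} become
\[
X'=J(P_0\times X),\qquad P_0'=(IP_0+2dX)\times P_0+2\kappa\,IP_0\times X+(\varphi+\kappa^2)IX\times X .
\]
Again by \eqref{cross}, $J(P_0\times X)=2b\,P_0\times X-IP_0\times X+IX\times P_0$. Therefore
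\[
P'=P_0'+\kappa X'=I(P_0+\kappa X)\times(P_0+\kappa X)+\varphi\,IX\times X+2(b\kappa-d)P_0\times X .
\]
Since $I=b-B$ and $P_0\times X=P\times X$, this is \eqref{quad}.

For $\varphi\ne0$ we have $V\times BU=P\times BP+\varphi X\times BX+\omega X'$ and $\lambda V\times U=2\nu P\times X$. This gives the first equation in \eqref{UV}, and the change $\omega\mapsto-\omega$ gives the second. The system \eqref{UV} evidently preserves
\[
\langle U,V\rangle=H_1,\qquad \langle U,(B+\lambda)U\rangle=H_3+2\omega H_2+\lambda H_1,
\]
and $\langle V,(B-\lambda)V\rangle=H_3-2\omega H_2-\lambda H_1$. Thus $H_1,H_2,H_3$ are first integrals for $\varphi\neq0$, and by continuity for $\varphi=0$ as well. Lastly, $H_0'=2\det J\,\langle X,P\times X\rangle=0$.
\end{proof}

Assume that $\varphi\neq0$ and $\lambda^2\neq B_i^2$, $i=1,2,3$. Choose diagonal square roots $K_\pm$ of $B\pm\lambda$ and set
\[
S=(\det K_-)K_+U,\qquad T=(\det K_+)K_-V,\qquad C=(K_+K_-)^{-1},\qquad c=\tfrac12\tr C .
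\]
With $\hat u$ denoting the matrix of $v\mapsto u\times v$, let
\[
L=\frac12\begin{pmatrix}\hat S+\hat T& S-T\\ (T-S)^{t}&0\end{pmatrix}\in so(4,\C),\qquad \mathbf a=\diag(C_1-c,C_2-c,C_3-c,c).
\]

\begin{cor}\label{lax}
On such a level set, the system \eqref{eq} is equivalent to the Lax equation with the spectral parameter $z$
\begin{equation}\label{Lax}
\frac{d}{dt}(L+z\mathbf a)=\frac{\sqrt\delta}{\mu}\,\big[L+z\mathbf a,\ \mathbf aL+L\mathbf a+z\mathbf a^2\big].
\end{equation}
In the time $\tau$, it is the Euler--Manakov top on $so(4)$ \cite{Ma}.
\end{cor}

\begin{proof}
By the last identity in \eqref{cross}, the equations \eqref{UV} are equivalent to $S'=CT\times S$, $T'=CS\times T$. The map $L\mapsto(S,T)$ is an isomorphism of Lie algebras onto $(\C^3,\times)\oplus(\C^3,\times)$, and it takes $\mathbf aL+L\mathbf a$ to $(-CT,-CS)$. Thus $L'=[L,\mathbf aL+L\mathbf a]$. The terms with $z$ and $z^2$ in the commutator \eqref{Lax} vanish identically.
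\end{proof}

\begin{remark}
If $\varphi=0$ and $\nu\neq0$, then in the variables $P$ and $Y=2\nu X-JP$ the system \eqref{quad} is the Clebsch system $P'=P\times Y$, $Y'=J^\sharp P\times P$. If $\varphi=\nu=0$, it is the Euler top together with its variational equations.
\end{remark}

\section{The curve and the normal form of the first integrals}\label{sec4}

From now on, the moments $I_i$ are distinct and satisfy the inequalities $I_i\le I_j+I_k$, valid for any rigid body. Then $B_1,B_2,B_3$ are positive and distinct. Define $\beta_1,\beta_2,\beta_3$ by $\det(z+B)=z^3+\beta_1z^2+\beta_2z+\beta_3$, and let
\[
\pi_1=z+\beta_2,\qquad \pi_2=\beta_1z+\beta_3 .
\]
At $z=B_i^2$ we have $\pi_1=J_jJ_k$ and $\pi_2=B_i\pi_1$. Consider the linear pencil of symmetric matrices
\begin{equation}\label{pencil}
\mathcal C(z)=\begin{pmatrix}
\varphi-h_1\pi_1&\nu-h_2\pi_1&-\frac12(h_3\pi_1+h_1\pi_2)\\
\nu-h_2\pi_1&-z&-h_2\pi_2\\
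-\frac12(h_3\pi_1+h_1\pi_2)&-h_2\pi_2&-\nu^2-\varphi z-h_3\pi_2
\end{pmatrix}.
\end{equation}
We call $f$ \emph{generic} if $\det\mathcal C(z)$ has degree three and its roots $z_1,z_2,z_3$ differ from each other and from $B_1^2,B_2^2,B_3^2$.

\begin{prop}\label{generic}
For any fixed $I$, $D$, $d$, the non-generic values $f$ form a proper algebraic subset of $\R^3$. The initial conditions with generic $f$ form an open subset of full measure in $\mathcal N$.
\end{prop}

\begin{proof}
Genericity is the nonvanishing of a polynomial in $(f,d)$. The scaling
\[
(f_1,f_2,f_3,d)\mapsto(s^2f_1,s^2f_2,sf_3,sd)
\]
multiplies $\mathcal C(z)$ by $\diag(s,1,s)$ on both sides, and so it does not affect genericity. It is therefore enough to find one generic value for $d=0$. It remains generic for small $d$, and can then be rescaled to any given $d$.

Take $f=(0,\delta/D,0)$. Then
\[
4D^2\det\mathcal C(z)=z\,(\pi_1^2-4D\pi_2+4D^2z).
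\]
At $z=B_i^2$ the quadratic factor equals $(J_jJ_k-2DB_i)^2=(I_jI_k+DI_i)^2\neq0$. Its discriminant is $16D\det(D-\beta_1+B)=-16D\delta\neq0$. At $z=0$ it equals $\beta_2^2-4D\beta_3$, which is positive because $\beta_2^2\ge3\beta_1\beta_3$ and $2\beta_1>3D$. Hence this value is generic.

The second claim follows from the independence of the analytic functions \eqref{F}. Indeed, at $\Gamma=(1,0,0)$ the determinant of their gradients with respect to $M$ is a nonzero multiple of $M_2M_3$.
\end{proof}

Let $f$ be generic. Choose $e_1,e_2,e_3\in\C$ such that
\begin{equation}\label{e}
e_i+\frac1{e_i}=2\,\frac{(z_3-z_2)(B_i^2-z_1)+(z_3-z_1)(B_i^2-z_2)}{(z_1-z_2)(B_i^2-z_3)} .
\end{equation}
The right-hand side is the value at $B_i^2$ of the M\"obius map that sends $z_1,z_2,z_3$ to $-2,2,\infty$. Thus $e_i\neq e_j^{\pm1}$, and the numbers
\[
a_i=\frac1{1-e_je_k}\quad(i=1,2,3),\qquad a_4=0,\qquad a_5=1
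\]
are finite and distinct. We obtain a smooth curve of genus two,
\begin{equation}\label{curve}
\mathcal X\colon\qquad y^2=-s(s-1)(s-a_1)(s-a_2)(s-a_3).
\end{equation}
We set $a=\diag(a_1,a_2,a_3)$ and $N=a(a-1)$.

Each of the forms \eqref{H} is a \emph{block form}, that is, a sum $Q=Q_1+Q_2+Q_3$ of binary quadratic forms $Q_i(P_i,X_i)$. For $Q=x_0H_0+x_1H_1+2x_2H_2+x_3H_3$, the matrix of $Q_i$ is
\[
\begin{pmatrix}x_1+x_3B_i&\nu x_3+x_2B_i\\ \nu x_3+x_2B_i&\varphi(x_1-x_3B_i)+2\nu x_2+x_0J_jJ_k\end{pmatrix}.
\]
In particular, $H_0,\dots,H_3$ are linearly independent, and
\begin{equation}\label{det}
\det Q_i=\Big(\varphi x_1^2+2\nu x_1x_2-zx_2^2-(\nu^2+\varphi z)x_3^2+x_0(\pi_1x_1+\pi_2x_3)\Big)\Big|_{z=B_i^2}.
\end{equation}
This expression is affine in $B_i^2$, so the three determinants are linearly dependent. The role of such a dependence for intersections of four quadrics was explained by Adler and van Moerbeke \cite{AvM}.

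Let $\mathcal L$ be the space spanned by the forms $H_n-h_nH_0$, $n=1,2,3$, and let $\mathcal K\subset\C^6$ be the cone of their common zeros. The complex level set \eqref{level} is $\mathcal S=\mathcal K\cap\{H_0=1\}$. On $\mathcal L$ we have $x_0=-(h_1x_1+2h_2x_2+h_3x_3)$, and \eqref{det} becomes
\begin{equation}\label{detL}
\det Q_i=\langle x,\mathcal C(B_i^2)x\rangle,\qquad x=(x_1,x_2,x_3).
\end{equation}

\begin{lem}\label{normal}
There are invertible linear changes $(P_i,X_i)\mapsto(q_i,l_i)$, $i=1,2,3$, after which $\mathcal L$ is spanned by $G$, $G_0$, $G_1$, where
\[
G=\langle q,l\rangle,\qquad G_z=\langle l,(z-a)l\rangle+\langle q,(z-a)^\sharp q\rangle .
\]
\end{lem}

\begin{proof}
The pencil \eqref{pencil} has three simple roots. Hence the kernel vectors $u_n$ of $\mathcal C(z_n)$ form a basis, and they can be normalized so that $\langle u_n,\mathcal C(z)u_n\rangle=z-z_n$ and $\langle u_m,\mathcal C(z)u_n\rangle=0$ for $m\neq n$. Let $Q^{(n)}\in\mathcal L$ be the form with $x=u_n$, and let
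\[
R^\pm=\frac{\sqrt{z_3-z_2}\,Q^{(1)}\pm\sqrt{z_1-z_3}\,Q^{(2)}}{\sqrt{z_2-z_1}} .
\]
By \eqref{detL}, $\det Q^{(3)}_i=B_i^2-z_3\neq0$ and $\det R^\pm_i=z_3-B_i^2$. Also, $R_i^\pm$ are orthogonal to $Q_i^{(3)}$ with respect to the polarization of the determinant.

Factor $Q_i^{(3)}=2\xi_i\eta_i$ into linear forms. In the coordinates $\xi_i,\eta_i$, the forms $R^\pm_i$ are diagonal and have determinant $1$. After a rescaling of $\xi_i$ and $\eta_i$ by reciprocal factors,
\[
R_i^+=\xi_i^2+\eta_i^2,\qquad R_i^-=e_i\xi_i^2+e_i^{-1}\eta_i^2
\]
for some $e_i$. The polarized determinant of $R_i^+$ and $R_i^-$ is $\frac12(e_i+e_i^{-1})$. Computing it by \eqref{detL} and dividing by $z_3-B_i^2$, we get \eqref{e}. The interchange of $\xi_i$ and $\eta_i$ replaces $e_i$ by $e_i^{-1}$, so either root of \eqref{e} can be realized.

Finally, put $\xi_i=\sqrt{a_ja_k}\,q_i$ and $\eta_i=\sqrt{-a_i}\,l_i$, choosing the roots so that their product does not depend on $i$. Then $Q^{(3)}$ is a multiple of $G$ and $R^+=G_0$. Since $(a_i-1)/a_i=e_je_k$, we also have $G_1=e_1e_2e_3R^-$.
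\end{proof}

The next lemma shows that the remaining integral $H_0$ is a perfect square on $\mathcal K$.

\begin{lem}\label{square}
Let $m=\langle q,al\rangle$.
\begin{itemize}
\item[(i)] On $\mathcal K$ we have $m^2=|q|^2\langle l,Nl\rangle$.
\item[(ii)] There are constants $(\alpha,\gamma)\neq(0,0)$ such that
\[
H_0\equiv\alpha^2|q|^2+2\alpha\gamma\,m+\gamma^2\langle l,Nl\rangle \pmod{\mathcal L}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\langle q,l\rangle=0$ and $|q|^2\neq0$. The Cayley--Hamilton theorem for the compression of $a$ to the plane $q^\perp$ gives
\[
|q|^2|al|^2-m^2=\langle q,(\tr a-a)q\rangle\langle l,al\rangle-\langle q,a^\sharp q\rangle|l|^2 .
\]
By continuity, this holds on the whole quadric $G=0$. On $\mathcal K$, the equations $G_0=0$ and $G_1-G_0=0$ read $\langle q,a^\sharp q\rangle=\langle l,al\rangle$ and $\langle q,(\tr a-a)q\rangle=|l|^2+|q|^2$. Thus the right-hand side equals $|q|^2\langle l,al\rangle$, which proves (i).

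(ii) On the nine-dimensional space of block forms, consider the nondegenerate quadratic form $\Phi(Q)=\sum_i(B_j^2-B_k^2)\det Q_i$. By \eqref{det}, it vanishes on $\mathcal L+\C H_0$. If the determinants are taken in the coordinates $q_i,l_i$, then $\Phi=\sum_i\rho_i\det Q_i$ with some nonzero weights $\rho_i$.

For $Q=xG_0+yG_1+2gG$, the determinant $\det Q_i$ is the sum of $-g^2-xy\,a_i$ and a form in $x,y$ that does not depend on $i$. Hence $\sum\rho_i=\sum\rho_ia_i=0$, and we may take $\rho_i=a_j-a_k$.

These two relations imply that $|q|^2$, $m$, and $\langle l,Nl\rangle$ are $\Phi$-orthogonal to $\mathcal L$. For the last form we use that $N_i(z-a_j)(z-a_k)$ is an affine function of $a_i$, with coefficients independent of $i$, when $z=0$ or $z=1$. The three forms are independent modulo $\mathcal L$, because the $a_i$ are distinct. Thus, together with $\mathcal L$, they span the six-dimensional space $\mathcal L^\perp$, which contains $H_0$. Writing $H_0\equiv p_1|q|^2+2p_2m+p_3\langle l,Nl\rangle$, we get
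\[
0=\Phi(H_0)=(p_1p_3-p_2^2)\sum_i(a_j-a_k)a_i^2 .
\]
The sum is a Vandermonde determinant, so $p_1p_3=p_2^2$. Since $H_0\notin\mathcal L$, the coefficients do not all vanish.
\end{proof}

\section{Separation of variables and the theta-function solution}\label{sec5}

\subsection{The Neumann system}
For $v=(v_1,v_2)\in\C^2$, let $A_v$ be the vector field
\begin{equation}\label{Av}
q'=q\times(v_2-v_1a)l,\qquad l'=v_1\,al\times l+q\times(v_2a+v_1a^\sharp)q .
\end{equation}
These are the commuting Clebsch flows. They preserve $|q|^2$, $G$, and all $G_z$. The surface
\[
\mathcal W=\mathcal K\cap\{|q|^2=1\}=\{|q|^2=1,\ \langle q,l\rangle=0,\ G_z\equiv z(z-1)\}
\]
is a complex level set of the Neumann system with the spectral curve \eqref{curve}.

Let $s_1,s_2$ be the roots of the equation
\begin{equation}\label{sep}
\frac{q_1^2}{s-a_1}+\frac{q_2^2}{s-a_2}+\frac{q_3^2}{s-a_3}=0 .
\end{equation}
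Let $u\in\C^2$ be the Abel image of a divisor $(s_1,y_1)+(s_2,y_2)-2\infty$ on $\mathcal X$ with respect to the differentials $ds/y$, $s\,ds/y$. Denote by $\theta_0(u)$ the theta-function with an odd characteristic that vanishes on the Abel image of $\mathcal X$. Let $\theta_n(u)$ and $\theta_{mn}(u)$, $1\le m,n\le5$, $m\neq n$, be obtained from it by adding the characteristics of the branch point $a_n$ and of the pair $a_m,a_n$, respectively.

We use the following classical facts; see \cite{We} and \cite[Ch.~IIIa]{Mu}. The surface $\mathcal W$ is isomorphic to the complement of the curve $\theta_0=0$ in an abelian surface $\mathcal A$, an unramified eightfold covering of the Jacobian of $\mathcal X$. On $\mathcal W$,
\begin{equation}\label{ql}
\begin{aligned}
q_i^2&=\frac{(a_i-s_1)(a_i-s_2)}{(a_i-a_j)(a_i-a_k)},\\
l_i&=\frac{(a_j-a_k)q_jq_k}{s_1-s_2}\Big(\frac{y_1}{(s_1-a_j)(s_1-a_k)}-\frac{y_2}{(s_2-a_j)(s_2-a_k)}\Big),
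\end{aligned}
\end{equation}
and $A_v$ is the translation-invariant field $u'=2v$. Further, by the formulae of Weierstrass and K\"onigsberger \cite[Theorem 6.1]{BFM}, the functions
\[
p_n=\sqrt{(a_n-s_1)(a_n-s_2)},\quad \frac{p_mp_n}{s_1-s_2}\Big(\frac{y_1}{(s_1-a_m)(s_1-a_n)}-\frac{y_2}{(s_2-a_m)(s_2-a_n)}\Big)
\]
are nonzero constant multiples of $\theta_n/\theta_0$ and $\theta_{mn}/\theta_0$.

Let $\chi(s)=\det(s-a)$. By \eqref{ql}, the function $m$ on $\mathcal W$ is a nonzero multiple of
\[
\frac{p_1p_2p_3}{s_1-s_2}\Big(\frac{y_1}{\chi(s_1)}-\frac{y_2}{\chi(s_2)}\Big).
\]
Since $y^2=-s(s-1)\chi(s)$, this is, up to sign, K\"onigsberger's function for the pair $a_4,a_5$. Thus, on $\mathcal W$,
\begin{equation}\label{weber}
q_i=c_i\frac{\theta_i(u)}{\theta_0(u)},\qquad l_i=c_{jk}\frac{\theta_{jk}(u)}{\theta_0(u)},\qquad m=c_{45}\frac{\theta_{45}(u)}{\theta_0(u)},
\end{equation}
with nonzero constants that depend only on the curve. Note also that none of these theta-functions vanishes on a complex line, because there is no nonconstant holomorphic map $\C\to\mathcal X$.

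\subsection{The solution}

\begin{thm}\label{main2}
Let $d$ be arbitrary and let $f$ be generic. Let $q_i,l_i$ be the linear forms in $P_i,X_i$ from Lemma \ref{normal}, and let $\alpha,\gamma$ be the constants from Lemma \ref{square}. There is a vector $v\neq0$, the same for all solutions on $\mathcal N_f$, with the following properties.
\begin{itemize}
\item[(i)] The roots $s_1,s_2$ of \eqref{sep} are separating variables. Along every solution of \eqref{eq} on $\mathcal N_f$ they satisfy the Abel--Jacobi equations on the curve \eqref{curve},
\[
\frac{ds_1}{y_1}+\frac{ds_2}{y_2}=2v_1\,d\tau,\qquad \frac{s_1ds_1}{y_1}+\frac{s_2ds_2}{y_2}=2v_2\,d\tau .
\]
\item[(ii)] Every solution of \eqref{eq} on $\mathcal N_f$ is given by \eqref{inverse} and
\begin{equation}\label{solution}
q_i=\frac{c_i\,\theta_i(u)}{\vartheta(u)},\qquad l_i=\frac{c_{jk}\,\theta_{jk}(u)}{\vartheta(u)},\qquad \vartheta=\alpha\theta_0+\gamma c_{45}\theta_{45},\qquad u=u_0+2v\tau,
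\end{equation}
where $u_0\in\C^2$ is determined by the initial conditions.
\end{itemize}
\end{thm}

For the proof we need a symmetry of the cone $\mathcal K$. Let $\Lambda=\sqrt{\det N}$ and
\[
\iota(q,l)=(N^{1/2}l,\ \Lambda N^{-1/2}q).
\]
Substitution shows that $\iota^2=\Lambda\,\mathrm{id}$ and
\begin{equation}\label{iota}
\begin{gathered}
\iota^*G=\Lambda G,\qquad \iota^*G_0=-(\det a)\,G_1,\qquad \iota^*G_1=\det(1-a)\,G_0,\\
\iota^*|q|^2=\langle l,Nl\rangle,\qquad \iota^*m=\Lambda m .
\end{gathered}
\end{equation}
We call a vector field \emph{cyclic} if, for each $i$, the pair $(q_i',l_i')$ depends bilinearly on $(q_j,l_j)$ and $(q_k,l_k)$. The field \eqref{quad} is cyclic and annihilates the forms from $\mathcal L$.

\begin{lem}\label{fields}
Every cyclic vector field that annihilates $G$, $G_0$, $G_1$ is of the form $A_{v^+}+\iota^*A_{v^-}$, where $v^\pm\in\C^2$.
\end{lem}

\begin{proof}
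The space of such fields is invariant under $l\mapsto-l$, so it splits into an odd and an even part. By \eqref{iota}, the map $\iota$ interchanges the two parts. The odd part contains the fields $A_v$, and it suffices to show that its dimension is at most two. An odd cyclic field has the form
\[
q_i'=x_iq_jl_k+y_il_jq_k,\qquad l_i'=g_iq_jq_k+n_il_jl_k .
\]
The coefficients of $q_1q_2q_3$ and $q_il_jl_k$ in $G'$, and of $l_iq_jq_k$ in $G_z'$, give
\[
g_1+g_2+g_3=0,\qquad n_i+y_j+x_k=0,\qquad g_i+(z-a_k)x_j+(z-a_j)y_k=0 .
\]
The last equation holds for $z=0$ and $z=1$; we have divided it by $z-a_i\neq0$. Hence $y_k=-x_j$ and $g_i=(a_k-a_j)x_j$. The field is thus determined by $g_1,g_2,g_3$, whose sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1}, we have to solve \eqref{quad} on $\mathcal S$. By Lemma \ref{fields}, this field is $A_{v^+}+\iota^*A_{v^-}$. Write the points of $\mathcal K$ with $|q|^2\neq0$ as $r\zeta$, where $r\in\C^*$ and $\zeta\in\mathcal W$. The pair $(r,\zeta)$ is unique up to a common sign. In the following computation, $m$ means $m(\zeta)$. The field $A_{v^+}$ is quadratic and preserves $|q|^2$, so for it $r'=0$ and $\zeta'=rA_{v^+}(\zeta)$.

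Next, by Lemma \ref{square}(i) and \eqref{iota}, the map $\jmath(\zeta)=\iota(\zeta)/m$ is a birational involution of $\mathcal W$. A birational self-map of an abelian surface is biregular and preserves the space of translation-invariant fields. Thus $\jmath^*A_{v^-}=A_{\tilde v}$ on $\mathcal W$ for some $\tilde v$. Since $\iota(r\zeta)=rm\,\jmath(\zeta)$, the field $\iota^*A_{v^-}$ is given by $(rm)'=0$, $\zeta'=rm\,A_{\tilde v}(\zeta)$. Altogether, the system \eqref{quad} takes the form
\begin{equation}\label{rz}
\zeta'=r\,(A_{v^+}+mA_{\tilde v})(\zeta),\qquad r'=-r^2A_{\tilde v}(m).
\end{equation}

By Lemma \ref{square}, $H_0=r^2(\alpha+\gamma m)^2$. This is a first integral, and therefore
\[
0=\big(r(\alpha+\gamma m)\big)'=r^2A_{\gamma v^+-\alpha\tilde v}(m).
\]
By \eqref{weber}, the polar divisor of $m$ is $\theta_0=0$. It contains no lines, so no nonzero translation-invariant field annihilates $m$. Hence $\gamma v^+=\alpha\tilde v$, that is,
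\begin{equation}\label{v}
v^+=\alpha v,\qquad \tilde v=\gamma v
\end{equation}
for some $v\in\C^2$. Here $v\neq0$, since the field \eqref{quad} is not zero.

On $\mathcal S$ we fix the common sign of $(r,\zeta)$ by $r(\alpha+\gamma m)=1$. Then \eqref{rz} and \eqref{v} give
\[
\zeta'=A_v(\zeta),\qquad (q,l)=\frac{\zeta}{\alpha+\gamma m(\zeta)} .
\]
Together with \eqref{weber} and the uniqueness of analytic continuation, this proves \eqref{solution} for every solution with $|q|^2\neq0$ at the initial moment.

It remains to consider a point of $\mathcal S$ with $|q|^2=0$. By Lemma \ref{square}, $\langle l,Nl\rangle\neq0$ there, so the image of the point under $\iota$ lies in $\C^*\mathcal W$. Since $m$ does not vanish identically on $\mathcal W$, the point is a limit of points of $\mathcal S$ with $|q|^2\neq0$. By the compactness of $\mathcal A$, we may assume that the corresponding values $u_0$ converge. In the limit, the equations \eqref{solution} multiplied by $\vartheta(u)$ still hold. As $\theta_1$ does not vanish on the line $u_0+2v\tau$, neither does $\vartheta$, and (ii) follows.

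Finally, $\theta_0$ does not vanish on this line either. The roots of \eqref{sep} are the same for $(q,l)$ and for $\zeta$, and so (i) is the equation $u'=2v$.
\end{proof}

\begin{remark}
All the constants are found algebraically. One solves the cubic equation $\det\mathcal C(z)=0$; the forms $q_i,l_i$ and the numbers $a_i,\alpha,\gamma$ then require only linear algebra and square roots. If $\alpha\ne0$, then by \eqref{Av} and \eqref{v} the coefficient of $q_jl_k$ in $q_i'$ is $\alpha(v_2-v_1a_k)$, which determines $v$. In every case, $v$ is obtained by evaluating the equations in (i) at one point.

As in K\"otter's solution, the constants and the variables $s_1,s_2$ may be complex for a real motion. So there is no conflict with the possible obstruction to a real separation pointed out in \cite{BM13}. The non-generic levels are covered by Theorem \ref{main1}, but we do not write out the corresponding degenerations of \eqref{solution}.
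\end{remark}

\subsection{The motion in space}
Let $\mathbf g\in SO(3)$ be the orientation of $\mathbf S$, and let $\mathbf M=M+d\,\Gamma$.

\begin{cor}\label{space}
On a generic level set with $\mathbf M\neq0$, the orientation of $\mathbf S$ and the spatial position $\mathbf g\Gamma$ of the line of centers are obtained from \eqref{solution} by one more quadrature. For the Borisov--Fedorov ball, this determines the whole motion.
\end{cor}

\begin{proof}
By \eqref{eq}, $\dot{\mathbf M}=\mathbf M\times\Omega$, so the vector $\mathbf g\mathbf M$ is constant. Direct the third fixed axis along it. Then $\mathbf M/|\mathbf M|$ determines the angles of nutation and proper rotation, and the precession angle $\psi$ satisfies
\[
\dot\psi=|\mathbf M|\,\frac{\mathbf M_1\Omega_1+\mathbf M_2\Omega_2}{\mathbf M_1^2+\mathbf M_2^2},
\]
where $\Omega$ is given by \eqref{Om}.
\end{proof}

For the bearing, there remains the rotation of the shell $\mathbf B_1$ about its own center. It is described by a linear equation \cite{DGJ2} whose coefficients are now known. We make no claim on its solvability by quadratures.

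\section{The system with a quadratic potential}\label{sec6}

Let the potential energy be $-\frac\sigma2\langle\Gamma,I\Gamma\rangle$, where $\sigma\in\R$. The equations of motion are
\begin{equation}\label{pot}
\dot M=(M+2d\,\Gamma)\times\Omega+\sigma\,\Gamma\times I\Gamma,\qquad \dot\Gamma=\Omega\times\Gamma .
\end{equation}

\begin{thm}\label{main3}
The system \eqref{pot} has the first integrals
\[
F_1-\sigma\langle\Gamma,I\Gamma\rangle,\qquad F_2-\frac{\sigma}{D}\mu^2,\qquad F_3 .
\]
If $f_1,f_2,f_3$ denote their values and $h_3$ is replaced by $h_3-\sigma/D$, then Theorem \ref{main1}, Corollary \ref{lax}, Proposition \ref{generic}, and Theorem \ref{main2} hold for \eqref{pot}.
\end{thm}

\begin{proof}
Lemma \ref{aux} and the identities \eqref{W1}, \eqref{energy} do not use the equation for $M$. The new torque gives
\[
\dot F_1=2\sigma\langle I\Gamma,\dot\Gamma\rangle,\qquad \dot F_2=2\sigma w=\frac{2\sigma}{D}\mu\dot\mu,\qquad \dot F_3=\sigma\langle B\Gamma,\Gamma\times I\Gamma\rangle=0,
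\]
which proves the first claim. It also adds $\sigma\mu^2\,\Gamma\times I\Gamma$ to the right-hand side of \eqref{W2}, and this amounts to replacing $F_2$ by $f_2=F_2-\sigma\mu^2/D$. Hence we arrive at the same system \eqref{quad}.

The three relations in the proof of Theorem \ref{main1}(i) now show that the level set is mapped onto $H_1=h_1$, $H_2=h_2$, $H_3=h_3-\sigma/D$. In the proof of Proposition \ref{generic}, one scales $\sigma$ to $s^2\sigma$. The rest of Sections \ref{sec4} and \ref{sec5} does not depend on the particular value of $h_3$.
\end{proof}

\end{document}
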